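\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\sign{sgn}
\DeclareMathOperator\tr{tr}

\begin{document}

\title{A short derivation of the affine spheres\\ over semi-homogeneous cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hildebrand determined the regular convex cones in $\mathbb R^3$ whose automorphism group has dimension at least two, together with their complete hyperbolic affine spheres. We give a short proof of both results. The cones are read off from rank one limits of their automorphisms. The affine spheres are all obtained from one linear differential equation of first order, whose validity rests on the Cayley--Hamilton theorem and which is solved by quadratures.
\end{abstract}

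\section{Introduction}

An explicit solution of a nonlinear equation is more useful if it can be checked by hand. For hyperbolic affine spheres few explicit solutions are available. By the Calabi conjecture \cite{Calabi}, now a theorem, the complete ones correspond up to homothety to the {\it regular} convex cones, that is, the closed pointed convex cones with interior points. The correspondence goes through a Monge--Amp\`ere equation and in general provides no formula.

Hildebrand \cite{H} found formulas for all {\it semi-homogeneous} cones in $\mathbb R^3$, the regular convex cones $K$ with $\dim\Aut K\geq2$. He classifies these cones and reduces the Monge--Amp\`ere equation to a nonlinear ordinary differential equation. He then studies its solutions near each singular point, discards the inadmissible ones, and joins the remaining branches. Lin and Wang \cite{LW} start from his solutions, transform them to isothermal coordinates, and express them by Weierstrass and hyperbolic functions. The recent papers \cite{V1,V2} on four-dimensional cones quote the three-dimensional result, and \cite{V2} continues its method.

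Here we prove the classification and compute the affine spheres without using any result of these papers. The main point is that, in isothermal coordinates, the profile curve of an affine sphere with a one-parameter symmetry group can be found from a {\it linear} equation of first order. Two matrix identities show that this equation produces affine spheres, whatever the Jordan form of the generator. Completeness is visible from the metric, and the asymptotic cone is given by two limits of a scalar function. Each sphere comes in a single chart. No singular points have to be analysed, no solutions discarded, and no branches joined. The only deep input is the Calabi conjecture, on which \cite{H} relies as well.

Several ingredients have a history. Sorting the cones by the Jordan form of a generator, the orbit invariant $t$, and the substitution $\xi=r+\zeta^2$ are taken from \cite{H}. Limits of the flow and intervals of orbit invariants are used in dimension four in \cite{V1}. The structure equations in isothermal coordinates are due to Simon and Wang \cite{SW}, and up to normalization our parametrizations are those at which \cite{LW} arrives. Integrating along the eigenvectors of the generator is familiar from equivariant minimal Lagrangian surfaces \cite{Has,DM}, and the integrals in Subsection \ref{sub:generic} are Hermite's solutions of Lam\'e's equation \cite[Ch.\ XXIII]{WW}. What we contribute is the proof, in particular Lemma \ref{key} and its use in place of the analysis in \cite[Section 4]{H}.

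Section \ref{sec:spheres} recalls what we need about affine spheres. Section \ref{sec:cones} contains the classification of the cones (Theorem \ref{class}), and Section \ref{sec:formulas} the construction of their affine spheres (Theorem \ref{main}).

\section{Affine spheres and their asymptotic cones}\label{sec:spheres}

A vector field $N$ transversal to a surface in $\mathbb R^3$ defines a second fundamental form and an area form $\det(N,\cdot,\cdot)$. If the second fundamental form is positive definite, its Riemannian area form is the given one up to sign, and the derivatives of $N$ are tangent, then $N$ is the {\it affine normal field} and the second fundamental form is the {\it affine metric} \cite[Ch.\ II]{NS}. The surface is a {\it hyperbolic affine sphere} centred at the origin if this field is a constant positive multiple of the position vector.

This gives the following test. Let $f(s,\mu)$ be a smooth map into $\mathbb R^3$, let $h>0$ be a function, and put $D=\det(f,f_s,f_\mu)$. Suppose that
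\begin{equation}\label{test}
f_{ss}-hf,\ \ f_{s\mu},\ \ f_{\mu\mu}-hf\ \in\ \operatorname{span}(f_s,f_\mu),\qquad D/h=\text{const}\neq0 .
\end{equation}
Then $f$ is a hyperbolic affine sphere, and its affine metric is a constant multiple of $g=h\,(ds^2+d\mu^2)$. Indeed, for $N=\kappa f$ the second fundamental form is $g/\kappa$. The two area densities are $h/\kappa$ and $\kappa|D|$, and they agree for the constant $\kappa=\sqrt{h/|D|}$.

We use the Calabi conjecture in the following form. Its existence statement will not be needed.

\begin{theorem}[Cheng--Yau \cite{CY77,CY86} and others; see {\cite[Ch.\ 2]{LSZ}} and \cite{Lof}]\label{calabi}
A hyperbolic affine sphere centred at the origin and complete in its affine metric is properly embedded. The closed convex cone which it generates is regular, and the sphere is asymptotic to the boundary of this cone. Two such spheres with the same cone are homothetic.
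\end{theorem}

Hence for each cone it suffices to exhibit one complete sphere which generates it.

\section{The semi-homogeneous cones}\label{sec:cones}

Let $K\subset\mathbb R^3$ be a regular convex cone with interior $K^o$ and with $\dim\Aut K\geq2$. We write $(x,y,z)$ for the coordinates and $e_1,e_2,e_3$ for the basis vectors. There is a non-scalar matrix $A$ such that the group $G_A=\{\rho e^{\tau A}\mid\rho>0,\ \tau\in\mathbb R\}$ preserves $K$. This group does not change if we multiply $A$ by a nonzero number or add a multiple of the identity $I$. Sums and limits of elements of $G_A$ map $K$ into itself, and we shall apply the following observation to them.

\begin{lemma}\label{rankone}
If a rank one map $u\mapsto\ell(u)e$ takes $K$ into itself, then $\ell$ has constant sign on $K^o$. If this sign is positive, then $e\in K$.
\end{lemma}

\begin{proof}
If $\ell$ vanished at an interior point, it would take both signs on $K$, and $K$ would contain $\pm e$. The second claim is clear.
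\end{proof}

We go through the real Jordan forms of $A$. All changes of sign of coordinates below commute with $A$.

\medskip
Case 1: three distinct real eigenvalues. We may take $A=\diag(1,0,a)$ with $0<a<1$. Put $b=1-a$. The projections onto the $x$-axis and the $y$-axis are the limits of $e^{-\tau}e^{\tau A}$ as $\tau\to+\infty$ and of $e^{\tau A}$ as $\tau\to-\infty$. By Lemma \ref{rankone}, after changes of sign we have $x,y>0$ on $K^o$ and $e_1,e_2\in K$. In the region $x,y>0$ the orbits of $G_A$ are the level sets of $t=zx^{-a}y^{-b}$. Therefore
\begin{equation}\label{powercone}
K^o=\{x>0,\ y>0,\ zx^{-a}y^{-b}\in T\},
\end{equation}
where $T=\{t\mid(1,1,t)\in K^o\}$ is an open interval different from $\mathbb R$. Its closure contains $0$, because $e_1+e_2\in K$. Exchanging $x$ and $y$ if necessary, we have $a\leq\frac12$. Multiplying $z$ by a nonzero number, we bring $T$ to exactly one of the forms
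\begin{equation}\label{intervals}
(0,\infty),\qquad(-\infty,1),\qquad(-\alpha,1)\ \text{ with }0<\alpha\leq1,\qquad(0,1).
\end{equation}

Case 2: two distinct real eigenvalues, $A$ diagonalizable. Both spectral projections are limits of elements of $G_A$. So $K$ is the direct sum of a ray and a regular planar cone, and is isomorphic to the orthant.

\medskip
Case 3: two distinct real eigenvalues, $A$ not diagonalizable. We may take $e^{\tau A}(x,y,z)=(x+\tau z,e^\tau y,z)$. The limit of $e^{-\tau}e^{\tau A}$ as $\tau\to+\infty$ is the map $ye_2$, and that of $|\tau|^{-1}e^{\tau A}$ as $\tau\to-\infty$ is the map $-ze_1$. After changing the sign of $y$ or of $(x,z)$, we have $y,z>0$ on $K^o$ and $-e_1\in K$. In the region $y,z>0$ the orbits are the level sets of $t=\log(y/z)-x/z$. The interval $\{t\mid(-t,1,1)\in K^o\}$ is unbounded above and is not $\mathbb R$. Rescaling $y$ makes it $(0,\infty)$, and then
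\begin{equation}\label{expcone}
K^o=\{y>0,\ z>0,\ \log(y/z)-x/z>0\}.
\end{equation}

Case 4: a triple eigenvalue. We may take $A$ nilpotent. If $A^2=0$, then $K$ contains the line $u+\mathbb R Au$ for every $u\in K$ with $Au\neq0$, which is impossible. So we may take $e^{\tau A}(x,y,z)=(x+\tau y+\frac12\tau^2z,\,y+\tau z,\,z)$. The limit of $2\tau^{-2}e^{\tau A}$ is the map $ze_1$. Replacing $K$ by $-K$ if necessary, we have $z>0$ on $K^o$ and $e_1\in K$. The orbits are the level sets of $t=x/z-y^2/(2z^2)$, and as in Case 3 the values of $t$ on $K^o$ form an interval $(t_0,\infty)$. Thus $K^o=\{z>0,\ 2(x-t_0z)z>y^2\}$, and $K$ is a Lorentz cone.

\medskip
Case 5: non-real eigenvalues. We may assume that $e^{\tau A}$ fixes $z$ and multiplies $x+iy$ by $e^{(\nu+i)\tau}$. Then $e^{\pi A}+e^{\pi\nu}I$ is a positive multiple of the map $ze_3$, so we may assume $z>0$ on $K^o$. The section $z=1$ of $K$ is invariant and convex, and is not the whole plane. The convex hull of a logarithmic spiral is the whole plane, so $\nu=0$. The section is a disc, and $K$ is again a Lorentz cone.

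\medskip
The Lorentz cone is \eqref{powercone} with $a=\frac12$ and $T=(-1,1)$. Conversely, the closures of \eqref{powercone} and \eqref{expcone} are semi-homogeneous cones, their convexity following from that of $-x^ay^b$ and $ze^{x/z}$. This leads to the first of the two results.

\begin{theorem}[{\cite[Theorem 3.2]{H}}]\label{class}
Every regular convex cone $K\subset\mathbb R^3$ with $\dim\Aut K\geq2$ is isomorphic to precisely one cone of the list below, in which $a=1/p$, $b=1/q=1-a$, and $2\leq p<\infty$:
\begin{enumerate}
\item the exponential cone, that is, the closure of \eqref{expcone};
\item the orthant $\mathbb R^3_+$;
\item $\{x,y\geq0,\ z\leq x^ay^b\}$;
\item $\{x,y\geq0,\ -\alpha x^ay^b\leq z\leq x^ay^b\}$, where $0<\alpha\leq1$;
\item $\{x,y\geq0,\ 0\leq z\leq x^ay^b\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only uniqueness is left to prove. View $\partial K$ as a curve in the projective plane. Call a point of it {\it round} if near this point the curve is $C^2$ with nonzero curvature. Isomorphisms preserve round points. The orthant has none, and for the Lorentz cone all points are round.

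For the exponential cone the round points form the arc $t=0$, which joins $-e_1$ to $e_2$. In the chart $y=1$ it is given by $x=-z\log z$. So its tangent at the end $e_2$ is the line $z=0$, which passes through the other end.

For the remaining cones the round points form the arcs $t=t_0$, where $t_0$ is a finite nonzero endpoint of $T$. To see this, note that all other boundary points lie on closed segments of the boundary, except for $e_1,e_2$ in family 4. Near these two points the curve is the graph of $\max(z,-z/\alpha)^q$ and of $\max(z,-z/\alpha)^p$, respectively, so they are round only if $p=2$ and $\alpha=1$. Each arc joins $e_1$ to $e_2$, with tangents $y=0$ and $x=0$ at its ends. Neither tangent passes through the other end, so none of these cones is isomorphic to the exponential cone.

Let $S$ be an isomorphism between two of these remaining cones, with data $(a,T)$ and $(\tilde a,\tilde T)$. It permutes the rays through $e_1,e_2$ and the planes $y=0$, $x=0$, and hence preserves the $z$-axis. So $S$ is diagonal, up to an exchange of $x$ and $y$. The function $\tilde t\circ S$ is then a multiple of $zx^{-\tilde a}y^{-\tilde b}$ or of $zx^{-\tilde b}y^{-\tilde a}$, and it is constant on the arc $z=x^ay^b$. As $a,\tilde a\leq\frac12$, this forces $a=\tilde a$ and makes $\tilde t\circ S$ a multiple of $t$. Thus $\tilde T$ is a multiple of $T$, and $\tilde T=T$ by the normalization \eqref{intervals}.
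\end{proof}

\section{Explicit immersions of the affine spheres}\label{sec:formulas}

We first give a construction which works for any generator $A$, and then apply it to the cones of Theorem \ref{class}.

\subsection{A linear equation for the profile curve}\label{sub:linear}

Let $A$ be a real $3\times3$ matrix of trace zero. Put $\sigma=\frac12\tr A^2$, $\delta=\det A$, and
\[
B=A^2+(h-\sigma)I,\qquad P=h^3-\sigma h^2+\delta^2 .
\]
If $\lambda_1,\lambda_2,\lambda_3$ are the eigenvalues of $A$, then those of $B$ are $h+\lambda_i\lambda_j$, $i<j$. Hence $P=\det B$. We write $\dot P$ for $dP/dh$, and a prime for $d/ds$.

\begin{lemma}\label{key}
Let $h(s)>0$ and $\gamma(s)\in\mathbb R^3$ be real analytic on an open interval $J$. Let $c\in\mathbb R$ and $w_\pm=\frac12h'\pm c$. Suppose that
\begin{gather}
w_+w_-=P,\qquad h''=2\dot P,\label{heq}\\
B\gamma'=w_+\gamma,\label{lin}
\end{gather}
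and that neither $P$ nor $\Delta=\det(\gamma,A\gamma,A^2\gamma)$ vanishes identically on $J$. Then $f(s,\mu)=e^{\mu A}\gamma(s)$ satisfies \eqref{test} on $J\times\mathbb R$, and so is a hyperbolic affine sphere.
\end{lemma}

For non-constant $h$, the second equation in \eqref{heq} follows from the first by differentiation.

\begin{proof}
By the Cayley--Hamilton theorem $A^3=\sigma A+\delta I$, that is, $AB=\delta I+hA$. For $C=h^2I+(\delta I-hA)A$ we obtain $CB=h^2B+\delta^2I-h^2A^2=PI$. Together with its derivative with respect to $h$, this gives the two identities
\[
CB=PI,\qquad \dot PI-C=B(2hI-A^2).
\]
We have $f_\mu=Af$ and $Bf_s=w_+f$. By continuity it suffices to compute on the dense set where $P\neq0$. There $w_+\neq0$ and $B$ is invertible. Multiplying $Bf_s=w_+f$ by $A$ gives
\begin{equation}\label{s1}
hf_{s\mu}=w_+f_\mu-\delta f_s .
\end{equation}
Multiplying it by $C/w_+$ gives $w_-f_s=Cf$, that is,
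\begin{equation}\label{s2}
hf_{\mu\mu}=h^2f+\delta f_\mu-w_-f_s .
\end{equation}
Differentiating it with respect to $s$, and using $w_+'=\dot P$ and $h'=w_++w_-$, gives
\[
Bf_{ss}=\dot Pf-w_-f_s=(\dot PI-C)f=B(2hf-f_{\mu\mu}).
\]
Hence $f_{ss}=2hf-f_{\mu\mu}$, that is,
\begin{equation}\label{s3}
hf_{ss}=h^2f-\delta f_\mu+w_-f_s .
\end{equation}
This proves the first part of \eqref{test}. Since $\det e^{\mu A}=1$, the determinant $D$ depends on $s$ only. By \eqref{s1} and \eqref{s3} we have $hD'=(w_++w_-)D=h'D$, so $D/h$ is constant. By \eqref{s2},
\begin{equation}\label{det}
w_-D=h\Delta ,
\end{equation}
so the constant is not zero.
\end{proof}

In every application we shall have $\sigma>0$ and
\[
h=\xi+\tfrac23\sigma\quad\text{with }\xi\geq0,\qquad\text{so that}\qquad B=A^2+(\xi-\tfrac13\sigma)I .
\]
Two points then remain to be checked, and both concern only the ends of $J$.

{\it Completeness.} As $h\geq\frac23\sigma$, the coordinate $\mu$ is bounded along every curve of finite length. So the metric $h(ds^2+d\mu^2)$ is complete if $\int\sqrt h\,ds$ diverges at both ends of $J$. At an infinite end this is automatic.

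{\it The cone.} The group $G_A$ will be that of Case 1 or Case 3, and $\gamma$ will lie in the region where the orbits are the level sets of $t$. The nonzero form $dt$ annihilates $f$ and $f_\mu$. Since $D\neq0$, it does not annihilate $f_s$, and $t(\gamma(s))$ is strictly monotone. The open rays through the surface therefore fill the set $\{t\in T\}$, where $T$ is the open interval between the limits of $t(\gamma)$ at the two ends of $J$.

\subsection{The exponential cone}

The traceless generator in Case 3 can be taken as $A(x,y,z)=\frac1{\sqrt3}(x-3z,\,-2y,\,z)$. Then
\[
\sigma=1,\qquad B(x,y,z)=(\xi x-2z,\ (\xi+1)y,\ \xi z),\qquad P=\xi^2(\xi+1),\qquad \Delta=-3\sqrt3\,yz^2 .
\]
Take $c=0$, $J=(0,\infty)$, and $\xi=\sinh^{-2}s$. Then $\frac14\xi'^2=P$, so \eqref{heq} holds. Equation \eqref{lin} becomes $2B\,d\gamma/d\xi=\gamma$, and is solved by
\[
\gamma=\bigl(-\xi^{-1/2},\ (\xi+1)^{1/2},\ \xi^{1/2}\bigr)=\bigl(-\sinh s,\ \coth s,\ 1/\sinh s\bigr).
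\]
The metric is complete, because $\sqrt h\sim1/s$ as $s\to0$. The function $t(\gamma)=\log\cosh s+\sinh^2s$ has the limits $0$ and $\infty$, so the surface generates the exponential cone.

\subsection{The other cones with a flat face}

For all other cones we use the traceless generator
\[
A=\tfrac1{\sqrt3}\diag(1+b,\,-1-a,\,a-b)
\]
of the group in Case 1. From $a+b=1$ we get $\sigma=1-ab$ and
\begin{equation}\label{data}
B=\diag(\xi+b,\ \xi+a,\ \xi-ab),\qquad P=\xi^3+\sigma\xi^2-a^2b^2,\qquad |\Delta|=3\sqrt3\,ab\,|xyz| .
\end{equation}
In this subsection we take $c=ab$. The first equation in \eqref{heq} then reads $\frac14\xi'^2=\xi^2(\xi+\sigma)$.

The constant $\xi=0$ on $J=\mathbb R$ satisfies both equations in \eqref{heq}, and $\gamma=(e^{as},e^{bs},e^{-s})$ solves \eqref{lin}. The resulting complete sphere is the surface $xyz=1$ in the orthant.

Next put $k=\sqrt\sigma$ and $v=k\coth ks$, where $J$ is either $(0,\infty)$ or $(-\infty,0)$. Let
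\[
\xi=v^2-\sigma=\sigma/\sinh^2ks .
\]
Then $v'=-\xi$ and $\frac12\xi'=-v\xi$, so \eqref{heq} holds with $w_+=ab-v\xi$. The diagonal entries of $B$ are $v^2-m^2$ for $m=a,b,-1$, and each of these three numbers satisfies $m(\sigma-m^2)=ab$. Hence $\psi=e^{ms}(v-m)$ obeys
\[
(v^2-m^2)\psi'=\bigl(m(v^2-m^2)-\xi(v+m)\bigr)\psi=\bigl(m(\sigma-m^2)-v\xi\bigr)\psi=w_+\psi .
\]
Thus \eqref{lin} is solved by
\[
\gamma=\sign(s)\,\bigl(e^{as}(v-a),\ e^{bs}(v-b),\ e^{-s}(v+1)\bigr).
\]
We have $a\leq b<k<1$, because $\sigma-b^2=a$, and $|v|>k$. So the first two coordinates of $\gamma$ are positive. The metric is complete, because $\sqrt h\sim1/|s|$ as $s\to0$. Finally,
\[
t(\gamma)=\sign(s)\,e^{-2\sigma s}\,\frac{v+1}{|v-a|^a\,|v-b|^b}
\]
tends to $1$ as $s\to0$, to $0$ as $s\to+\infty$, and to $-\infty$ as $s\to-\infty$. So $s>0$ yields the cone of family 5, and $s<0$ that of family 3.

\subsection{The cones without flat faces}\label{sub:generic}

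We keep the data \eqref{data}. Choose $r\in(0,ab]$ and put
\begin{equation}\label{cQ}
c=\sqrt{a^2b^2-r^3-\sigma r^2},\qquad Q(\zeta)=\zeta^4+(3r+\sigma)\zeta^2+r(3r+2\sigma).
\end{equation}
As $r$ increases from $0$ to $ab$, the number $c$ decreases from $ab$ to $0$. The polynomial $Q$ is positive, and for $\xi=r+\zeta^2$ we have $P+c^2=\zeta^2Q$. Let $\zeta$ run through $\mathbb R$ and define $s$ by $ds=d\zeta/\sqrt Q$. Then $w_\pm=\zeta\sqrt Q\pm c$, and \eqref{heq} holds. The metric is complete, because $\sqrt{h/Q}\sim1/|\zeta|$ as $\zeta\to\pm\infty$.

For $m=a,b$ introduce the elliptic integrals
\begin{equation}\label{E}
E_m(\zeta)=c\int_{-\infty}^\zeta\frac{d\eta}{(\eta^2+r+m)\sqrt{Q(\eta)}},
\end{equation}
so that $E_m'=c/(\xi+m)$. Define $\gamma=(x,y,z)$ by
\[
x=\sqrt{\xi+b}\;e^{E_b},\qquad y=\sqrt{\xi+a}\;e^{E_a},\qquad z=-\frac{w_-}{xy}.
\]
These functions are analytic for all $\zeta$, and $x,y>0$. Clearly $x'/x=w_+/(\xi+b)$ and $y'/y=w_+/(\xi+a)$. Where $P\neq0$ we also have
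\[
\frac{w_-'}{w_-}=\frac{w_+\dot P}{P}=\frac{w_+}{\xi+b}+\frac{w_+}{\xi+a}+\frac{w_+}{\xi-ab},
\]
and hence $z'/z=w_+/(\xi-ab)$. By continuity \eqref{lin} holds everywhere. Now
\[
t(\gamma)=\frac{c-\zeta\sqrt Q}{(\xi+b)^{(1+a)/2}\,(\xi+a)^{(1+b)/2}}\;e^{-(1+a)E_b-(1+b)E_a},
\]
and the fraction tends to $\mp1$ as $\zeta\to\pm\infty$. So $T=(-\alpha,1)$, where
\begin{equation}\label{alpha}
\log\frac1\alpha=c\int_{-\infty}^{\infty}\left(\frac{1+a}{\zeta^2+r+b}+\frac{1+b}{\zeta^2+r+a}\right)\frac{d\zeta}{\sqrt{Q(\zeta)}} .
\end{equation}
Both $c$ and the positive integrand are continuous and strictly decreasing in $r$. By dominated convergence the same holds for the right-hand side on $(0,ab]$. It vanishes at $r=ab$. As $r\to0$ it tends to $\infty$ by monotone convergence, since $c\to ab$ and $\sqrt Q\to|\zeta|\sqrt{\zeta^2+\sigma}$. Hence every $\alpha\in(0,1]$ is obtained from exactly one $r\in(0,ab]$.

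\subsection{The list of affine spheres}

We now form $e^{\mu A}\gamma$ in each case and replace $\mu$ by $\sqrt3\,\mu$. By Lemma \ref{key} and Theorem \ref{calabi} we have proved the second result.

\begin{theorem}\label{main}
Let $K$ be one of the cones in Theorem \ref{class}. The complete hyperbolic affine spheres asymptotic to $\partial K$ are the positive multiples of the following surface, where $\mu$ runs through $\mathbb R$.
\begin{itemize}
\item For the exponential cone, with $s>0$,
\[
(x,y,z)=\left(-e^\mu\Bigl(\sinh s+\frac{3\mu}{\sinh s}\Bigr),\ e^{-2\mu}\coth s,\ \frac{e^\mu}{\sinh s}\right).
\]
\item For the orthant, $xyz=1$ with $x,y,z>0$.
\item For family 3 with $s<0$, and for family 5 with $s>0$,
\[
\begin{pmatrix}x\\y\\z\end{pmatrix}=\sign(s)\begin{pmatrix}e^{as+(1+b)\mu}\,(k\coth ks-a)\\ e^{bs-(1+a)\mu}\,(k\coth ks-b)\\ e^{-s+(a-b)\mu}\,(k\coth ks+1)\end{pmatrix},\qquad k=\sqrt{1-ab}.
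\]
\item For family 4, with $\zeta\in\mathbb R$,
\begin{gather*}
x=\sqrt{\zeta^2+r+b}\;e^{E_b(\zeta)+(1+b)\mu},\qquad y=\sqrt{\zeta^2+r+a}\;e^{E_a(\zeta)-(1+a)\mu},\\
z=\frac{c-\zeta\sqrt{Q(\zeta)}}{xy}.
\end{gather*}
Here $c,Q,E_a,E_b$ are given by \eqref{cQ} and \eqref{E} with $\sigma=1-ab$, and $r\in(0,ab]$ is the unique solution of \eqref{alpha}.
\end{itemize}
\end{theorem}

For the power cone, $\alpha=1$, we have $r=ab$, $c=0$ and $Q=(\xi+a)(\xi+b)$. The last formula is then elementary:
\[
(x,y,z)=\Bigl(e^{(1+b)\mu}\sqrt{\zeta^2+ab+b},\ \ e^{-(1+a)\mu}\sqrt{\zeta^2+ab+a},\ \ -e^{(a-b)\mu}\zeta\Bigr).
\]

The formulas also give the {\it canonical potential} computed in \cite{H}. This is the convex solution $F$ of $\det F''=e^{2F}$ on $K^o$ which tends to $+\infty$ at the boundary. It is logarithmically homogeneous of degree $-3$, and its level sets are the complete affine spheres of $K$ \cite{Lof02,Fox}. So $F(\rho f)=F_0-3\log\rho$ for a constant $F_0$, with $f$ as in Lemma \ref{key}. By \eqref{test}, the form $F''$ has the matrix $3\diag(\rho^{-2},h,h)$ in the frame $(f,\rho f_s,\rho f_\mu)$, whose determinant is $\rho^2D$. With \eqref{det} this gives
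\[
e^{F_0}=3\sqrt3\,h/|D|=3\sqrt3\,|w_-/\Delta| .
\]
For the exponential cone $|w_-|=yz^2$, and for the orthant $|w_-|=ab\,xyz$, so that $F_0=0$ in both cases. For families 3, 4 and 5 we have $|w_-|=|xyz|$, so that $F_0=\log pq$.

\end{document}
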